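\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of optimal stochastic planarization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sidiropoulos \cite{Sid10} proved that graphs of genus $g$ embed into random planar graphs with distortion $O(\log g)$, which is best possible.
His proof embeds a cut graph into a random tree through a hierarchy of partitions. It then reaches the other vertices by means of the Peeling Lemma and the Klein--Plotkin--Rao decomposition.

We give a short direct proof that needs none of these three tools.
The host graph is built in one pass over $O(g)$ randomly ordered shortest paths, and the analysis consists of unbiased rounding and a count of record minima.
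As in the original theorem, the embedding is computed in polynomial time from a drawing of the graph.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Many metric problems are better understood on planar graphs than on graphs drawn on other surfaces.
A stochastic embedding, in the sense of Bartal \cite{Bar96}, transfers results from the former class to the latter.
It replaces the input by a random planar graph in which no distance shrinks, and no distance grows much in expectation.

The first such embedding for graphs of genus $g$ is due to Indyk and Sidiropoulos \cite{IS07}, and has distortion $2^{O(g)}$.
Borradaile, Lee, and Sidiropoulos \cite{BLS09} lowered this to $O(g^2)$, and showed that $\Omega(\log g)$ is necessary.
Sidiropoulos \cite{Sid10} closed the gap.
Makarychev and Sidiropoulos \cite{MS12} later removed the need for a drawing, using his construction as a subroutine.
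We know of no other proof of the optimal bound.
Here we give an elementary proof of the theorem of \cite{Sid10}, in the following explicit form.

\begin{theorem}[Stochastic planarization]\label{thm:main}
Every graph $G$ of orientable or non-orientable genus $g\geq 1$ has a stochastic embedding into planar graphs with distortion at most $1+320(1+\ln 4g)$.
The embedding can be sampled in polynomial time from a drawing of $G$ on a surface of genus $g$.
\end{theorem}

\subsection{Our techniques}

The proof in \cite{Sid10} starts from a cut graph whose vertex set $X$ is covered by $k=O(g)$ shortest paths.
It partitions $X$ hierarchically, assembles a tree from the clusters by two kinds of gluing, and bounds the distortion by two sums over paths and levels.
To extend the embedding beyond $X$, it modifies the graph and applies the Peeling Lemma of Lee and Sidiropoulos \cite{LS09}. This in turn requires the decomposition theorem of Klein, Plotkin, and Rao \cite{KPR93}.

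We keep the paths and replace everything else by a single process, which treats all vertices of $G$ alike.
The paths arrive in random order.
Each vertex keeps track of its distance to the paths seen so far, rounded to a power of two.
When this number drops, the vertex jumps to a nearby point on a copy of the new path.
At the end it jumps into a copy of $G/X$, the graph with $X$ contracted.
Three observations make the analysis short.
\begin{itemize}
\item The graph $G/X$ is planar, and a copy of it attached at any point of $X$ preserves all distances to that point. So the planar part of $G$ needs no decomposition theorem.
\item Each host vertex is a copy of a vertex of $G$, and each host edge is as long as the true distance between its ends. So no distance can shrink.
\item The $j$-th path can separate two vertices only if it is a new closest path for one of them, which has probability at most $2/j$. In that case its expected cost is a constant times their distance, because the rounding is unbiased. So no sum over distance scales enters the expectation.
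\end{itemize}
Beyond textbook facts about surfaces, the proof uses no outside result.

Several ingredients come from earlier work.
The paths are those of Eppstein \cite{Epp03} and of Erickson and Whittlesey \cite{EW05}, and the planarity of $G/X$ is used in \cite{MS12} to find separators.
Our random choices (an order of the paths, a threshold for scales, and a shift along the paths) are essentially those of \cite{Sid10}, which builds on \cite{CKR04,FRT04,LS10}.
Locating a vertex by its distances to a shortest path and to an end of that path is also central in \cite{AFGN18}, and portals on shortest paths are familiar from \cite{Tho04}.
Record minima in a random order are Cohen's least-element lists \cite{Coh97}, from which the trees of \cite{FRT04} are built in \cite{KKMPT12,BGS17}.
Clustering all vertices around a restricted set of centers appears in \cite{GNR10,EGKRTT14}.
Finally, the idea of hanging many copies of the planar part from a core is taken from the Peeling Lemma.
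What we add is the one-pass construction and its analysis.

\subsection{Applications}

\paragraph{Optimization}
The reduction in \cite{Sid10} uses only the statement of Theorem \ref{thm:main}.
It turns an $\alpha$-approximation on planar graphs into an $O(\alpha\log(g+1))$-approximation on graphs drawn in genus $g$, for minimization problems whose cost is a non-negative linear function of the distances.
With our construction, the reduction needs only spanning trees, shortest-path distances, and rounding.

\paragraph{Metric embeddings}
The tree-embedding theorem of \cite{Sid10} is not a step in our proof, but it follows from our construction.
We do not need its hypothesis that the paths share an end-point.

\begin{corollary}\label{cor:tree}
In any graph, the metric on the vertices of $k$ shortest paths has a stochastic embedding into trees with distortion $O(\log (k+1))$.
\end{corollary}

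\subsection{Preliminaries}\label{sec:prelims}

The input $G=(V,E)$ is a finite graph with non-negative edge lengths and shortest-path distance $d$.
By treating components separately and contracting edges of length zero, we assume that $G$ is connected and that its lengths are positive.
We write $d(x,A)=\min_{y\in A}d(x,y)$, with $d(x,\emptyset)=\infty$.
For $X\subseteq V$, the graph $G/X$ is obtained by merging $X$ into one vertex and discarding loops and repeated edges.
A \emph{1-sum} glues two graphs at a single vertex; it preserves planarity.

\paragraph{Graphs on surfaces}
We refer to \cite{MT01} for the following facts.
A drawing on a closed surface is \emph{cellular} if all its faces are open disks.
If $F$ is the set of faces of such a drawing, then $|V|-|E|+|F|=2-\gamma$, where $\gamma$ is the \emph{Euler genus} of the surface.
A surface of genus $g$, orientable or not, has $\gamma\leq 2g$.
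A drawing is given by its (signed) rotation system, and this determines a cellular drawing of no larger Euler genus.

\paragraph{Metric embeddings}
A \emph{stochastic embedding} of a finite metric space $(Y,d)$ with distortion at most $D$ is a random graph $H$ with non-negative edge lengths, together with a random map $f:Y\to V(H)$, such that for all $x,y\in Y$,
\[
d_H(f(x),f(y))\geq d(x,y)\ \text{ always},\qquad \E[d_H(f(x),f(y))]\leq D\cdot d(x,y).
\]

\subsection{Organization}
Section \ref{sec:homo} finds the paths.
Section \ref{sec:round} defines when and where a vertex jumps.
Section \ref{sec:embed} builds the host graph and bounds the distortion, and Section \ref{sec:planar} deduces the results stated above.

\section{Homotopy generators}
\label{sec:homo}

The following lemma is known \cite{Epp03,EW05,MS12}.
We include the standard tree--cotree argument for completeness.

\begin{lemma}\label{lem:paths}
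Given a cellular drawing of $G$ on a surface $S$ of Euler genus $\gamma\geq 1$, one can find in polynomial time $2\gamma$ shortest paths whose vertices form a set $X$ with $G/X$ planar.
\end{lemma}
\begin{proof}
Let $T$ be a shortest-path tree of $G$, with any root.
A tree does not disconnect $S$, so the dual graph has a spanning tree $T^*$ that crosses no edge of $T$.
Let $L$ be the set of edges that are neither in $T$ nor crossed by $T^*$.
Then $|L|=|E|-(|V|-1)-(|F|-1)=\gamma$.
Take the $2\gamma$ paths in $T$ from the root to the ends of the edges of $L$.
Let $K$ be the union of these paths and $L$, so that $V(K)=X$.

Cutting $S$ along $T\cup L$ leaves the faces glued together along the tree $T^*$, which is a polygon.
We get $K$ from $T\cup L$ by repeatedly deleting a vertex of degree one outside $X$.
Each deletion glues two consecutive sides of the polygon. The result is again a polygon, since the sides coming from $L$ remain.
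Hence $S\setminus K$ is an open disk.
Collapsing $K$ to a point turns $S$ into the one-point compactification of this disk, a sphere, and the edges outside $K$ give a drawing of $G/X$ on it.
\end{proof}

\section{Scales and portals}
\label{sec:round}

In this section and the next, $G$ is any connected graph, and $X$ is the vertex set of $k\geq 1$ given shortest paths, each with a designated end-point.
List the paths in uniformly random order as $P_1,\ldots,P_k$. Let $r_j$ be the designated end-point of $P_j$, and put $X_j=V(P_1)\cup\dots\cup V(P_j)$, with $X_0=\emptyset$.
Choose also $\alpha,\beta\in[0,1)$ uniformly, independently of each other and of the order.

\paragraph{Rounding}
Let $Z\subseteq[0,\infty)$ be closed and unbounded, with $0\in Z$, and let $\theta\in[0,1)$.
We \emph{round $y\geq 0$ to $Z$ with threshold $\theta$} as follows.
If $y\in Z$, set $[y]=y$.
Otherwise $y$ lies between consecutive elements $y^-<y^+$ of $Z$. Set $[y]=y^+$ if $\theta<(y-y^-)/(y^+-y^-)$, and $[y]=y^-$ if not.
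For every $\theta$ the map $y\mapsto[y]$ is non-decreasing, and for uniform $\theta$ the mean of $[y]$ is $y$.
Therefore
\begin{equation}\label{eq:round}
\E_\theta\,\bigl|[y]-[y']\bigr|=|y-y'|\qquad\text{for all } y,y'\geq 0.
\end{equation}

For $x\in V$ and $j\in\{1,\ldots,k\}$ we round two distances.
\begin{description}
\item[Scale.]
Let $s_j(x)$ be $d(x,X_j)$ rounded to $\{0\}\cup\{2^i:i\in\mathbb{Z}\}$ with threshold $\beta$, and put $s_0(x)=\infty$.
Then $s_j(x)$ is non-increasing in $j$, and $d(x,X_j)\leq 2s_j(x)$.
We call $x$ \emph{active at step $j$} if $s_j(x)<s_{j-1}(x)$.
All vertices are active at step $1$.

\item[Portal.]
Let $t_j(x)$ be $d(r_j,x)$ rounded to the non-negative integer multiples of $s_j(x)$ with threshold $\alpha$. If $s_j(x)=0$, put $t_j(x)=d(r_j,x)$.
The \emph{portal} $p_j(x)$ is the vertex $p$ of $P_j$ that minimizes $|d(r_j,p)-t_j(x)|$, with ties broken towards $r_j$.
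It depends on $x$ only through $t_j(x)$.
\end{description}

Of two distinct finite scales $s,s'$, the larger is at least twice the smaller, so
\begin{equation}\label{eq:gap}
s+s'\leq 3|s-s'|.
\end{equation}

\begin{lemma}\label{lem:portal}
If $x$ is active at step $j$, then $d(x,P_j)<d(x,X_{j-1})$ and $d(x,p_j(x))\leq 8s_j(x)$.
\end{lemma}
\begin{proof}
The scale can drop only if $d(x,X_j)<d(x,X_{j-1})$, which gives the first claim.
Write $s=s_j(x)$, $t=t_j(x)$, and let $z$ be a vertex of $P_j$ nearest to $x$.
Then $d(x,z)=d(x,X_j)\leq 2s$.
Since $|d(r_j,x)-t|\leq s$, we get $|d(r_j,z)-t|\leq 3s$.
By its choice, $p=p_j(x)$ also satisfies $|d(r_j,p)-t|\leq 3s$.
As $P_j$ is a shortest path starting at $r_j$, we have $d(z,p)=|d(r_j,z)-d(r_j,p)|\leq 6s$.
Thus $d(x,p)\leq 8s$.
\end{proof}

\section{Embedding the graph into a random 1-sum}
\label{sec:embed}

We now build the host graph $H$.
Each vertex of $H$ is a copy of a vertex of $G$, called its \emph{original}.
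When a vertex of $H$ appears as an argument of $d$, it stands for its original.
\emph{Every edge $\{a,b\}$ of $H$ gets length $d(a,b)$.}
By the triangle inequality,
\begin{equation}\label{eq:dominate}
d_H(a,b)\geq d(a,b)\qquad\text{for all } a,b\in V(H).
\end{equation}

After step $j$, each $x\in V$ has a \emph{position} $a_j(x)\in V(H)$.
At the start, $H$ is a single copy of an arbitrary vertex, and this is the position $a_0(x)$ of every $x$.
\begin{description}
\item[Step $j$, for $j=1,\ldots,k$.]
For each occupied position $a\in a_{j-1}(V)$, add a new copy of $P_j$ and join $a$ to all of its vertices.
We call this copy, together with $a$ and the joining edges, the \emph{fan} $F_j(a)$.
If $x$ is active at step $j$, let $a_j(x)$ be the copy of $p_j(x)$ on the path of $F_j(a_{j-1}(x))$.
Otherwise let $a_j(x)=a_{j-1}(x)$.

\item[Final step.]
For each occupied position $a\in a_k(V)$, add a new copy $G_a$ of $G/X$ in which $a$ plays the role of the merged vertex.
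The original of $a$ is unchanged, and the edges of $G_a$ get their lengths by the rule above.
Let $f(x)$ be the vertex corresponding to $x$ in $G_{a_k(x)}$.
In particular, $f(x)=a_k(x)$ for $x\in X$.
\end{description}

Thus $H$ is obtained by 1-sums from fans and copies of $G/X$.
Since each $P_j$ is a shortest path,
\begin{equation}\label{eq:fan}
d_H(a,b)=d(a,b)\qquad\text{whenever $a$ and $b$ lie in a common fan.}
\end{equation}
An inactive vertex keeps both its scale and its position, so Lemma \ref{lem:portal} gives
\begin{equation}\label{eq:near}
d(x,a_j(x))\leq 8s_j(x)\qquad\text{for all } x\in V \text{ and } j\geq 1.
\end{equation}
The original of $f(x)$ is $x$. This is clear for $x\notin X$, and for $x\in X$ it follows from \eqref{eq:near}, because $s_k(x)=0$.
By \eqref{eq:dominate}, the map $f$ is non-contracting.

\subsection{Bounding the distortion}

We first show that the scale of a vertex bounds the distance it has yet to travel.

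\begin{lemma}\label{lem:tail}
For all $x\in V$ and $j\in\{1,\ldots,k\}$, we have $d_H(a_j(x),f(x))\leq 24s_j(x)$.
\end{lemma}
\begin{proof}
We omit $x$ from the notation, and use downward induction on $j$.
Let $j=k$.
If $x\in X$, then $f(x)=a_k$.
Otherwise, take a shortest path in $G$ from $x$ to the original of $a_k$, which lies in $X$.
Let $y$ be the vertex just before this path first meets $X$.
The graph $G_{a_k}$ contains a copy of the subpath from $x$ to $y$, and an edge from the copy of $y$ to $a_k$.
Hence
\[
d_H(f(x),a_k)\leq d(x,y)+d(y,a_k)=d(x,a_k)\leq 8s_k.
\]

Now let $j<k$.
If $x$ is inactive at step $j+1$, nothing changes.
Otherwise \eqref{eq:fan}, \eqref{eq:near}, and \eqref{eq:gap} give
\[
d_H(a_j,a_{j+1})=d(a_j,a_{j+1})\leq 8(s_j+s_{j+1})\leq 24(s_j-s_{j+1}),
\]
and we add the inductive bound $d_H(a_{j+1},f(x))\leq 24s_{j+1}$.
\end{proof}

Fix an edge $\{u,v\}$ of $G$.
Say that $u$ and $v$ \emph{agree} at step $j$ if $s_j(u)=s_j(v)$ and $t_j(u)=t_j(v)$.
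Put $W_j=0$ if they agree at step $j$, and $W_j=s_j(u)+s_j(v)$ otherwise.
Let $R_j$ be the event that $d(x,P_j)<d(x,X_{j-1})$ for at least one $x\in\{u,v\}$.

\begin{lemma}\label{lem:pointwise}
For every outcome of the random choices,
\[
d_H(f(u),f(v))\leq d(u,v)+32\sum_{j=1}^k \one[R_j]\,W_j .
\]
\end{lemma}
\begin{proof}
Call a step \emph{bad} if at least one of $u,v$ is active and they do not agree.
Initially $u$ and $v$ have the same scale and the same position.
A step that is not bad preserves this.
Indeed, either both are inactive, or they agree and one is active. In the latter case both are active, and they move to the same portal in the same fan.

If no step is bad, then $a_k(u)=a_k(v)$.
So $f(u)$ and $f(v)$ correspond to the ends of an edge of $G$ in one copy of $G/X$.
They are therefore equal or adjacent, and $d_H(f(u),f(v))\leq d(u,v)$.

Otherwise let $j$ be the first bad step.
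Then $W_j=s_j(u)+s_j(v)$, and $R_j$ holds by Lemma \ref{lem:portal}.
Both $a_j(u)$ and $a_j(v)$ lie in the fan $F_j(a)$, where $a=a_{j-1}(u)=a_{j-1}(v)$.
By \eqref{eq:fan} and \eqref{eq:near},
\[
d_H(a_j(u),a_j(v))\leq d(u,v)+8W_j .
\]
By Lemma \ref{lem:tail}, continuing from these two positions to $f(u)$ and $f(v)$ adds at most $24W_j$.
\end{proof}

\begin{lemma}\label{lem:expect}
For every $j\in\{1,\ldots,k\}$, we have $\E\bigl[\one[R_j]\,W_j\bigr]\leq 10\,d(u,v)/j$.
\end{lemma}
\begin{proof}
The event $R_j$ depends only on the order of the paths.
Given which paths occupy the first $j$ places, at most one of them is strictly closer to $u$ than all the others, and it comes last with probability $1/j$.
The same holds for $v$, so $\Pr[R_j]\leq 2/j$.

It remains to show that $\E_{\alpha,\beta}[W_j]\leq 5d(u,v)$ for each fixed order.
We have
\[
W_j\leq 3\,|s_j(u)-s_j(v)|+2\cdot\one[s_j(u)=s_j(v)>0]\cdot|t_j(u)-t_j(v)|.
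\]
For distinct scales this is \eqref{eq:gap}.
For a common scale $s>0$ it holds because distinct multiples of $s$ differ by at least $s$, and for a common scale $0$ we have $W_j=0$.

By \eqref{eq:round} with threshold $\beta$, the first term has mean $3|d(u,X_j)-d(v,X_j)|\leq 3d(u,v)$.
For the second term, fix any $\beta$ for which the indicator is $1$.
Then $t_j(u)$ and $t_j(v)$ are roundings to the same set with threshold $\alpha$.
By \eqref{eq:round} again, the term has mean $2|d(r_j,u)-d(r_j,v)|\leq 2d(u,v)$.
\end{proof}

By Lemmas \ref{lem:pointwise} and \ref{lem:expect}, every edge $\{u,v\}$ satisfies
\[
\E[d_H(f(u),f(v))]\leq\Bigl(1+320\sum_{j=1}^k\frac1j\Bigr)\,d(u,v).
\]
Summing along a shortest path extends this bound to all pairs of vertices.
We have proved the following.

\begin{theorem}\label{thm:general}
Let $X$ be the vertex set of $k\geq 1$ shortest paths in a connected graph $G$.
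Then $G$ has a stochastic embedding into 1-sums of fans and reweighted copies of $G/X$, with distortion at most $1+320(1+\ln k)$.
\end{theorem}

\section{Planarization}
\label{sec:planar}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The drawing of $G$ yields a cellular drawing of Euler genus $\gamma\leq 2g$. Since $G$ is not planar, $\gamma\geq 1$.
Lemma \ref{lem:paths} provides $k=2\gamma\leq 4g$ shortest paths for which $G/X$ is planar.
Fans are planar as well, so every host graph in Theorem \ref{thm:general} is planar.
The distortion is at most $1+320(1+\ln 4g)$.

For the running time, let $n=|V|$, and note that $k\leq 2|E|$.
The scales and portals are read off from the distances in $G$.
Each of the $k+1$ steps adds at most $n$ pieces, each with at most $n$ new vertices.
Finally, only polynomially many bits of $\alpha$ and $\beta$ are needed.
To see this, scale the rational input lengths to integers, and let $b$ be least such that all distances are at most $2^b$.
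Every rounding then tests whether $\alpha$ or $\beta$ is smaller than an integer multiple of $2^{-b}$, and the first $b$ bits decide this exactly.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tree}]
Restrict the embedding of Theorem \ref{thm:general} to $X$.
Since $f(x)=a_k(x)$ for $x\in X$, and each $G_a$ is attached at a single vertex, omitting the final step changes no distance in $f(X)$.
In each fan $F_j(a)$, keep the path and only one shortest edge $\{a,q_0\}$ from $a$ to it.
The resulting graph is a tree.
A deleted edge $\{a,q\}$ is replaced by a route of length
\[
d(a,q_0)+d(q_0,q)\leq 2d(a,q_0)+d(a,q)\leq 3d(a,q).
\]
So distances do not decrease, and they grow by a factor of at most $3$.
\end{proof}

\end{document}
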